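# Lifetime and Delocalization of Classical States in Spin Glass Shards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a cluster of $n$ spins with random exchange $J$ in a weak random transverse field $\Gamma$. We prove that for $n\ll J/\Gamma\ll n\ln n$ a classical configuration survives for a time $\tau$ given by $\ln(\Gamma\tau)\simeq\pi\sqrt{2\pi/3}\,J/(n\Gamma)$. We also prove that the eigenstates are delocalized in the classical basis up to $J/\Gamma=c\,n\ln n$, far beyond the chaos border $J\sim n\Gamma$.

PACS numbers: 05.45.Mt, 75.10.Jm, 75.10.Nr

A perturbation that breaks integrability mixes the unperturbed quantum states, and strong mixing is usually accompanied by random matrix spectra [1]. In many-body systems the onset of this regime is commonly located by comparing the transition matrix element with the spacing of directly coupled states [2,3]. Georgeot and Shepelyansky applied this criterion to spin glass clusters, or shards, in a transverse field [4]. On the spin glass side they obtained the border $J_{cs}\approx C_s\Gamma n$, with $C_s\approx0.5$ from diagonalization of small clusters.

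On a tree, high-order resonances move the localization threshold away from such an estimate by a logarithm of the connectivity [5,6]. For independent site energies this is now rigorous [7–9]. The logarithm opens an intermediate regime, in which tree calculations predict exponentially small level widths [10,11]. Burin carried the argument over to the spin glass within the forward approximation and predicted a threshold $\Gamma\sim J/(n\ln n)$ [12]. However, the configuration space of a shard is full of loops, and its $2^n$ energies are built from fewer than $n^2$ couplings. Such correlations can change thresholds by powers of $n$ [13,14]. To our knowledge, neither delocalization beyond $J\sim n\Gamma$ nor a decay law in this regime has been established for the shard.

In this Letter we prove that the shard obeys a tree equation for times up to a power of $n$, with all loops and correlations controlled. The equation is the infinite-connectivity form of that in [5,10], and we do not claim it as new for trees. Its validity for the spin glass gives the lifetime of a classical state, with the exact constant in the exponent. It also gives a proof of delocalization down to the scale predicted in [12].

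We use the Hamiltonian of [4],

$$H=\sum_{i<j}J_{ij}\sigma_i^x\sigma_j^x+\sum_i\Gamma_i\sigma_i^z, \tag{1}$$

with independent $J_{ij}$ uniform in $[-J/\sqrt n,J/\sqrt n]$. The average over them is denoted by $\mathbb E$. The $\Gamma_i$ are any numbers in $[0,\Gamma]$ with $\sum_i\Gamma_i\ge n\Gamma/4$. Fields drawn uniformly from $[0,\Gamma]$, as in [4], satisfy this except with exponentially small probability. The energy of one spin flip has asymptotic density $\rho_0$ at zero, and the control parameter is

$$\gamma=\rho_0\sum_i\Gamma_i,\qquad \rho_0=(8\pi J^2/3)^{-1/2}. \tag{2}$$

For uniform fields $\gamma\simeq0.173\,n\Gamma/J$, so the border of [4] lies at $\gamma\approx0.35$. For $\gamma\ll1$ a typical configuration has no resonant neighbor.

Let $|x\rangle$ be a joint eigenstate of all $\sigma_i^x$, and let $w_E$ be its weight at the eigenvalue $E$. Its survival probability is

$$R(\tau)=\int_0^\infty\frac{dt}{\tau}\,e^{-t/\tau}|\langle x|e^{-iHt}|x\rangle|^2=\sum_{E,E'}\frac{w_Ew_{E'}}{1+\tau^2(E-E')^2}. \tag{3}$$

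This decreases with $\tau$ to the inverse participation ratio $I=\sum_Ew_E^2$. By gauge symmetry its distribution does not depend on $x$.

Our main result is the following. *There is an absolute constant $a>0$, and for each $\varepsilon\in(0,1)$ a constant $C_\varepsilon$, such that for all large $n$, all $1/\ln n\le\gamma\le\ln n$ and all $1\le\Gamma\tau\le n^a$,*

$$\mathbb ER(\tau)\ge1-C_\varepsilon\gamma-n^{-a}\quad\text{if}\quad\ln(\Gamma\tau)\le(1-\varepsilon)\frac{\pi}{4\gamma}-C_\varepsilon, \tag{4}$$

$$\mathbb ER(\tau)\le C_\varepsilon(1+\gamma^{-2})\,\frac{e^{(1+\varepsilon)\pi/(4\gamma)}}{\Gamma\tau}+n^{-a}. \tag{5}$$

Two consequences are immediate. Define the lifetime by $R(\tau_*)=1/2$, and let $\gamma\to0$ with $\gamma\ln n\to\infty$. Then, in probability,

$$\ln(\Gamma\tau_*)\simeq\frac{\pi}{4\gamma}\simeq\pi\sqrt{\frac{2\pi}{3}}\,\frac{J}{n\Gamma}, \tag{6}$$

where the last form is for uniform fields. The golden rule would give only $\Gamma\tau_*\sim1/\gamma$. Next, taking $\varepsilon=1/4$ and $\Gamma\tau=n^a$ in (5), we get

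$$\mathbb EI\le n^{-a/3}\qquad\text{for}\qquad\frac{2}{a\ln n}\le\gamma\le\ln n. \tag{7}$$

Averaged over $x$, this bounds the mean inverse participation ratio of the exact eigenstates. Thus almost all of them spread over a power of $n$ configurations, for $J/\Gamma$ as large as a constant times $n\ln n$.

The proof has five steps. We freeze a small fraction of the spins, bound the spreading of the wave packet, remove the loops, decouple the branches, and analyze the resulting equation.

Set $\Gamma=1$ and $g_j=\Gamma_j$. For a small absolute constant $\theta$, put

$$a=\theta^3,\qquad D=n^{\theta^2},\qquad M=n^\theta,\qquad\eta=1/(2\tau).$$

The sign $\lesssim$ allows a constant and a fixed power of $\ln n$. Constants in $O(\theta)$ are absolute. Since $J$ is of order $n/\gamma$, each coupling has size $\lesssim\sqrt n$ and density $\lesssim n^{-1/2}$. Every single-flip energy is smaller than $n^2$.

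Choose the gauge in which $x$ has all spins up, and label configurations by the set $w$ of flipped spins. Let $X_j$ flip spin $j$, let $P_j$ project on $j\in w$, and put $N=\sum_jP_j$. Measuring energy from that of $x$, we have $H=U+V$ with $V=\sum_jg_jX_j$ and

$$U(w)=\sum_{j\in w}h_j+4\sum_{j<k\in w}J_{jk},\qquad h_j=-2\sum_kJ_{jk}.$$

For $z=e+i\eta$ write $\hat G=(H-z)^{-1}$, $\psi=\hat G\delta_\emptyset$ and

$$G(e)=\psi(\emptyset)=\int\frac{d\mu(\lambda)}{\lambda-z}.$$

Then $\|\psi\|^2=\operatorname{Im}G/\eta$ and $R=(\eta/\pi)\int|G|^2de$.

Our basic tool is spectral averaging [15]. Let $P$ be a projector diagonal in the configurations, let $\chi=P\chi$, and put $\hat G_t=(H+tP-z)^{-1}$. By the Schur formula, $P\hat G_tP=(B+t-i\eta)^{-1}$ on the range of $P$, with $\operatorname{Im}B\le0$. Hence $\langle\chi,\hat G_t\chi\rangle=\int d\nu(\lambda)/(\lambda+t-i\eta)$ for a positive measure $\nu$ of mass $\|\chi\|^2$. Integration and polarization give

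$$\int\|\hat G_t\chi\|^2dt=\frac{\pi}{\eta}\|\chi\|^2,\qquad\int_{|t|\le n^3}|\chi^T\hat G_t\chi|\,dt\lesssim\|\chi\|^2. \tag{8}$$

To *freeze* spin $j$ means to set $g_j=0$, which we mark by a superscript $(j)$. The resolvent identity gives

$$\psi=\psi^{(j)}-g_j\hat GX_j\psi^{(j)},\qquad G-G^{(j)}=g_j^2(X_j\psi^{(j)})^T\hat G\,X_j\psi^{(j)}. \tag{9}$$

The vector $X_j\psi^{(j)}$ lies in the range of $P_j$ and does not depend on the field $t$ that multiplies $P_j$. Therefore

$$\int_{|t|\le n^3}|G-G^{(j)}|\,dt\lesssim\|\psi^{(j)}\|^2\le\eta^{-2}. \tag{10}$$

In the first step we freeze a fixed set $Q$ of $\lceil n/D^2\rceil$ spins. Two of them, say 1 and 2, are frozen together. Here (8) applies with the variable $J_{12}$, which multiplies the projector on $P_1\ne P_2$. The others are frozen one at a time. When $k$ spins are already frozen, their couplings to the next spin form an independent field of density $\lesssim(nk)^{-1/2}$. Since $\int\|\psi^{(j)}\|^2de=\pi/\eta$, the total mean change of $G$ in $L^1(de)$ is

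$$\lesssim\eta^{-1}\sum_{k\le|Q|}(nk)^{-1/2}\lesssim\frac1{\eta D}.$$

The mean change of $R$ obeys the same bound, which is $o(n^{-a})$.

From now on $Q$ is frozen, and spin indices run over its complement. Write

$$h_m=h_m^0+f_m,\qquad f_m=-2\sum_{q\in Q}J_{mq}.$$

The $h_m^0$ depend only on the set $\mathcal J$ of couplings between unfrozen spins. The $f_m$ are independent of $\mathcal J$ and of each other. Fourier inversion shows that their density satisfies $p\lesssim D/n$ and $|p'|\lesssim(D/n)^2$. We write $p_m(h)=p(h-h_m^0)$, and $\mathbb E_{\mathcal J}$ for averages conditional on $\mathcal J$.

In the second step we prove, for $|e|\le M$ and $W(w)=1+|U(w)-e|$, that

$$\mathbb E\int|\lambda|\,d\mu\lesssim D,\qquad\mathbb E\sum_wW|\psi|^2\le n^{1/4+O(\theta)}. \tag{11}$$

For the first bound take $z=is$ with $s\ge1$, and freeze all remaining spins in turn. Averaging (10) over each $f_j$ gives $\mathbb E|G-i/s|\lesssim D/s^2$. Since $1-s\operatorname{Im}G=\int\lambda^2d\mu/(\lambda^2+s^2)$, we obtain $\mathbb E\mu(|\lambda|>s)\lesssim D/s$. The spectrum lies in $[-n^3,n^3]$, so integration over $s$ proves the claim.

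For the second bound, (8) and (9) give $\mathbb E\|P_j\psi\|^2\lesssim D/(n\eta^3)$. Two resolvent expansions give, for $j\ne k$,

$$\|P_jP_k\psi\|\le\|\hat GX_k\hat G^{(k)}X_j\psi^{(jk)}\|+(j\leftrightarrow k).$$

In the first term we average over $f_k$ and then over $f_j$, and its mean square is $\lesssim D^2/(n^2\eta^4)$. Thus $\mathbb E\|N\psi\|^2\le n^{O(\theta)}$. By Cauchy–Schwarz, $\|V\psi\|\le2\sqrt n\,\|(N+1)^{1/2}\psi\|$. The equation $(U-z)\psi=\delta_\emptyset-V\psi$ then yields $\mathbb E\|W\psi\|^2\le n^{1+O(\theta)}$, and so

$$\mathbb E\sum_wNW|\psi|^2\le n^{1/2+O(\theta)}. \tag{12}$$

Taking absolute values in the same equation and multiplying by $|\psi|$ gives

$$\sum_wW|\psi|^2\le3\eta^{-2}+2\sum_j\sum_{w\not\ni j}|\psi(w)|\,|\psi(w\cup j)|.$$

We have $(1-P_j)\psi=\psi^{(j)}-g_j\hat G^{(j)}X_jP_j\psi$. The second part contributes at most $\eta^{-1}\sum_j\|P_j\psi\|^2$ to the double sum, with mean at most $n^{O(\theta)}$. The first contributes at most

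$$\Big(\sum_j\sum_{w\not\ni j}\frac{|\psi^{(j)}(w)|^2}{W(w\cup j)}\Big)^{1/2}\Big(\sum_wNW|\psi|^2\Big)^{1/2}.$$

Averaging over $f_j$ bounds the first bracket by $\lesssim D/\eta^2$ in mean. With (12) this proves (11). Thus the packet stays much closer to the energy shell than the size $\sqrt n$ of a single coupling.

In the third step we use this fact to remove the loops. Let $\chi_l=\hat G^{(l)}\delta_{\{l\}}$ be the packet started at the neighbor $\{l\}$, with spin $l$ frozen in its flipped state. Then $\chi_l(\{l\})=G_l(e-h_l)$. Here $G_l$ is the function $G^{(l)}$ with the signs of all $J_{lm}$ reversed, and we call this system branch $l$. The function $G_l$ does not depend on $f_l$, and its measure $\mu_l$ also obeys (11). Define

$$\Sigma(e)=\sum_lg_l^2G_l(e-h_l).$$

Let $\chi_l'$ be $X_l\chi_l$ with its component at $\emptyset$ removed. Direct calculation gives

$$(H-z)\Big(\delta_\emptyset-\sum_lg_l\chi_l\Big)=-(z+\Sigma)\delta_\emptyset-\sum_lg_l^2\chi_l'.$$

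Multiplying by $\psi^T$, we find the exact relation

$$G=-\frac{1+\Omega}{z+\Sigma},\qquad\Omega=\sum_lg_l^2\,\psi^T\chi_l'. \tag{13}$$

With $W_l=1+|h_l-e|$, Cauchy–Schwarz gives $|\Omega|^2\le A_1A_2A_3$, where

$$A_1=\sum_wW|\psi|^2,\qquad A_2=\sum_l\frac1{W_l},\qquad A_3=\sum_lW_l\sum_w\frac{|\chi_l'(w)|^2}{W(w)}.$$

The mean of $A_1$ is bounded in (11), and $\mathbb EA_2\lesssim D$. In the $l$th term of $A_3$ we bound the density of $f_l$ by its maximum, so that $h_l$ becomes a free integration variable.

Now condition on all couplings among the unfrozen spins other than $l$. For each $m\ne l$, condition also on the unordered collection formed by $-J_{ml}$ and the $J_{mq}$, $q\in Q$. At fixed $h_l$ this determines $\chi_l'$, since the branch depends only on the sums of the collections. Each $-J_{ml}$ remains an independent uniform choice from its collection. By Chernoff's bound, every collection has a fraction $\lesssim n^{-1/2}$ of its members in every unit interval, except with probability smaller than any power of $n$.

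For $w\ne\emptyset$ with $l\notin w$, the energy $U(w)$ equals a known quantity minus $4\sum_{m\in w}J_{ml}$. Hence the conditional mean of $1/W(w)$ is $\lesssim n^{-1/2}$. Moreover,

$$\int_{|h_l|\le n^2}W_l\|\chi_l\|^2dh_l\lesssim\eta^{-1}\int(1+|\lambda|)\,d\mu_l.$$

It follows that $\mathbb EA_3\le n^{-1/2+O(\theta)}$. Hölder's inequality now gives $\mathbb E|\Omega|^{2/3}\le n^{-1/12+O(\theta)}$. Both $|G|$ and $|z+\Sigma|^{-1}$ are at most $1/\eta$, so

$$\mathbb E\Big|G(e)+\frac1{z+\Sigma(e)}\Big|\le n^{-1/12+O(\theta)},\qquad|e|\le M. \tag{14}$$

In the fourth step we determine the law of $\Sigma$. Call a field $h$ *near* if $|h-e|\le M$. Let $S$ be the set of spins with near fields, and put $v_l=e-h_l$. For $l\notin S$ use

$$G_l(v)+\frac1v=\int\frac{(\lambda-i\eta)\,d\mu_l}{v(\lambda-v-i\eta)}.$$

Averaging over $f_l$ shows that replacing all these $G_l(v_l)$ by $-1/v_l$ costs $\lesssim D^2/M$ in mean. Given $\mathcal J$, the sum $-\sum_{l\notin S}g_l^2/v_l$ has independent terms and variance $\lesssim D/M$. By the bound on $p'$, its mean differs by $\lesssim MD^2/n$ from its mean at $e=0$. The latter is a real number $c(\mathcal J)$ with $|c|\lesssim D$.

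The branches $l\in S$ depend on the same variables $f$ that determine $S$. To separate the two, take an independent copy $f'$ and put $h'=h^0+f'$. Set $\tilde f_j=f_j'$ if $h_j$ or $h_j'$ is near, and $\tilde f_j=f_j$ otherwise. Whether or not $h_j$ is near, $\tilde f_j$ has density $p$. Thus, given $\mathcal J$, the vector $\tilde f$ is distributed as $f$ and is independent of $S$ and $(v_l)_{l\in S}$.

We replace $f_j$ by $\tilde f_j$ in branch $l$, one $j$ at a time, each time passing through the system with $j$ frozen. The field on $j$ in this branch is $h_j+4J_{lj}$ or $h_j'+4J_{lj}$. Consider the three variables consisting of this field, $h_l$, and a near member of the pair $h_j,h_j'$. Integration over $f_l,f_j,f_j',J_{lj}$ shows that their joint density is $\lesssim(D/n)^2n^{-1/2}$. These integration variables do not enter the fields of the other spins. By (10), each pair $l,j$ therefore costs $\lesssim(MD/n)^2n^{-1/2}\eta^{-2}$, and the total is at most $n^{-1/2+O(\theta)}$.

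Finally, replacing the densities $p_l(e-v)$ on $|v|\le M$ by $p_l(0)$ costs $\lesssim M^2D^2/n$ in total variation. We arrive at

$$Z=c+\sum_lb_l\,g_l^2\,G_l(v_l;\tilde f). \tag{15}$$

Given $\mathcal J$, the $b_l$ are Bernoulli variables with means $2Mp_l(0)$, the $v_l$ are uniform on $[-M,M]$, and all are independent of each other and of $\tilde f$. The conditional law of $Z$ does not depend on $e$, and $\mathbb E_{\mathcal J}|Z|\lesssim D$. Together with (14), we have shown that for each $|e|\le M$ there is a coupling, at the same $\mathcal J$, with

$$\mathbb E\min\Big\{1,\Big|G(e)+\frac1{e+i\eta+Z}\Big|\Big\}\lesssim\frac{D^2}{\eta^2\sqrt M}. \tag{16}$$

Put $Y=\operatorname{Im}Z\ge0$ and $y=Y+\eta$, and let $0\le s\le1/\eta$. Averaging $e^{-sY}$ over the $b_l$ and $v_l$ gives $\prod_l(1-\pi_l)$, where

$$\pi_l=p_l(0)\int_{-M}^M\big(1-e^{-sg_l^2\operatorname{Im}G_l(v)}\big)\,dv\lesssim\frac{MD}{n}.$$

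The product equals $e^{-\Xi}$ with $\Xi=\sum_l\pi_l$, up to $n^{-1+O(\theta)}$. Here we again write $f$ for $\tilde f$.

We show that $\Xi$ is self-averaging. The Efron–Stein inequality [16] bounds its conditional variance by $\sum_m\mathbb E_{\mathcal J}(\Xi-\Xi^{(m)})^2$, where $\Xi^{(m)}$ has spin $m$ frozen in every other branch. With $\Delta_{lm}=|G_l-G_l^{(m)}|$,

$$|\Xi-\Xi^{(m)}|\lesssim\frac{sD}{n}\sum_{l\ne m}\int_{-M}^M\Delta_{lm}(v)\,dv.$$

By (10), $\mathbb E\Delta_{lm}$ and $\mathbb E\Delta_{lm}^2$ are at most $n^{-1+O(\theta)}$. For distinct $k,l,m$ we claim that

$$\mathbb E\,\Delta_{lm}(v)\Delta_{km}(v')\le n^{-3/2+O(\theta)}. \tag{17}$$

Indeed, $\Delta_{lm}$ does not depend on $f_l$. Averaging over $f_l$ therefore allows us to freeze $l$ in both terms of $\Delta_{km}$, at a cost $n^{-2+O(\theta)}$. After that the two factors depend on $(f_m,J_{lm})$ only through $f_m+2J_{lm}$ and $f_m-2J_{lm}$, respectively. These have joint density $\lesssim Dn^{-3/2}$, and two applications of (10) prove (17). Summing, the mean conditional variance of $\Xi$ is at most $n^{-1/2+O(\theta)}$.

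To compute $\mathbb E_{\mathcal J}\Xi$, note that $G_l$ is obtained from $G^{(l)}$ by shifting each $f_m$ by $4J_{lm}$. One such shift changes the density of $f_m$ by $\lesssim\sqrt n\,(D/n)^2$, and the change integrates to zero. We may thus subtract the value with $m$ frozen and apply (10). All the shifts together change the conditional mean of a 1-Lipschitz function of $G^{(l)}(v)$ by at most $n^{-1/2+O(\theta)}$. Unfreezing $l$ costs less. So $G_l$ may be replaced by $G$ in $\mathbb E_{\mathcal J}\Xi$.

We now restrict the $v$ integral to $|v|\le M^{1/4}$, insert (16), and extend the integral to the real line. The two tails are controlled by

$$\int_{|v|>L}\operatorname{Im}G\,dv\lesssim\frac{\eta+\int|\lambda|d\mu}{L},\qquad\int_{|v|>L}\frac{y\,dv}{|v+i\eta+Z|^2}\lesssim\frac{\eta+|Z|}{L}.$$

Since $\sum_lp_l(0)\lesssim D$, the total mean error is $\lesssim\eta^{-3}D^3M^{-1/4}$. A shift of $v$ then removes $\operatorname{Re}Z$. For small $\theta$ we obtain the closed equation

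$$\mathbb E_{\mathcal J}e^{-sY}=e^{-\Phi(s)}+r(s),\qquad\mathbb E|r(s)|\le n^{-\theta/5}\quad(0\le s\le1/\eta), \tag{18}$$

$$\Phi(s)=\sum_lp_l(0)\,\mathbb E_{\mathcal J}F(sg_l^2,y),\qquad F(b,y)=\int_{-\infty}^\infty\big(1-e^{-by/(u^2+y^2)}\big)\,du.$$

The same three operations apply to $R$, because $\eta|G|^2\le\operatorname{Im}G$. Including the error of the first step, the original shard satisfies

$$\mathbb ER(\tau)=\mathbb E\frac{\eta}{\eta+Y}+o(n^{-a}). \tag{19}$$

In the fifth step we analyze (18). The local limit theorem gives $\mathbb Ep_l(0)=(1+o(1))\rho_0$. Each coupling in $\mathcal J$ affects only two of the $p_l(0)$, by $\lesssim\sqrt n\,(D/n)^2$ each. By Efron–Stein, $\sum_lg_lp_l(0)$ and each of its partial sums have variance $\lesssim D^4/n$. Fix $g_0>0$. Outside an event of probability $O(n^{-1/3})$, the full sum is $(1+o(1))\gamma$, and the terms with $g_l<g_0$ contribute at most $(4g_0+o(1))\gamma$.

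Next we compare $F$ with

$$B_c(y)=\int_c^\infty(1-e^{-ty})\,t^{-3/2}dt.$$

This function increases with $y$, is at most $2/\sqrt c$, and lies between $2\sqrt{\pi y}-2y\sqrt c$ and $2\sqrt{\pi y}$. The function $F(1,y)$ also increases with $y$, and

$$2\sqrt{\pi y}-2y\le F(1,y)\le\min\{2\sqrt{\pi y},\pi\}.$$

The lower bound follows by changing the variable to $\sqrt{u^2+y^2}$. Hence for any $\delta>0$ and large enough $K$, we have $(1-\delta)B_K\le F(1,\cdot)\le(1+\delta)B_{1/K}$. For small $y$ this follows from the square-root bounds, and for the remaining $y$ from monotonicity.

Put $\kappa=\varepsilon/8$ and $q(t)=\mathbb E_{\mathcal J}(1-e^{-ty})$. Use $F(b,y)=bF(1,y/b)$ and choose $g_0$ and $\delta$ small. For some $K=K(\varepsilon)\ge1$ we obtain

$$(1-\kappa)\gamma\int_{K/s}^\infty\frac{q(t)\,dt}{t^{3/2}}\le\frac{\Phi(s)}{\sqrt s}\le(1+\kappa)\gamma\int_{1/(Ks)}^\infty\frac{q(t)\,dt}{t^{3/2}}. \tag{20}$$

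Define $t_1=\sqrt K\,e^{(1+\varepsilon)\pi/(4\gamma)}$, and collect the errors in

$$\mathcal E=\int_{\eta/K}^{1/\eta}\frac{|r|\,dt}{t^{3/2}}+\eta\int_0^{1/\eta}|r|\,dt+|r(1/\eta)|+|r(t_1)|,$$

omitting the last term if $t_1>1/\eta$. By Markov's inequality, $\mathcal E\le n^{-\theta/10}=o(\sqrt\eta)$ except with probability $n^{-\theta/20}$. We discard the two exceptional events at a cost $o(n^{-a})$.

The constant $\pi/4$ comes from the operator

$$(Tm)(\xi)=\int_{\ell-\xi}^\ell m(\xi')\,d\xi'$$

on $L^2[0,\ell]$. Its kernel is symmetric and nonnegative. The positive function $\sin(\pi\xi/2\ell)$ is an eigenfunction with eigenvalue $2\ell/\pi$, which is therefore the norm of $T$.

To prove (4), write $m=\Phi(s)/\sqrt s$ as a function of $\xi=\ln(Ks/\eta)$, for $\eta/K\le s\le1/\eta$. Then $\ell=\ln(K/\eta^2)$. By (18), $q(t)\le t\eta+\Phi(t)+|r(t)|$ for $t\le1/\eta$, and $q\le1$ always. So (20) gives

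$$m\le(1+\kappa)\gamma\,(Tm+5\sqrt\eta). \tag{21}$$

For $C_\varepsilon$ large, the condition in (4) implies $\ell\le(1-\varepsilon)\pi/(2\gamma)$. Hence $(1+\kappa)\gamma\|T\|\le1-\varepsilon/2$, and $\|m\|_2\le C_\varepsilon\gamma\sqrt{\eta\ell}$. Inserting this in (21) at $\xi=\ell$ gives $\Phi(1/\eta)\le C_\varepsilon\gamma$, after enlarging the constant. Since $Y/(\eta+Y)\le2(1-e^{-Y/\eta})$, Eqs. (18) and (19) yield (4).

To prove (5) we may assume $t_1\le1/\eta$, as otherwise the bound exceeds 1 for large $C_\varepsilon$. Suppose that $\Phi(t_1)\le\kappa$. Since $\Phi$ increases, $q(t)\ge(1-\kappa)\Phi(t)-|r(t)|$ for $t\le t_1$. Also $q(t)\ge1/2$ for $t\ge1/\eta$. Now regard $m$ as a function of $\xi=\ln(st_1/K)$, for $K/t_1\le s\le t_1$, so that $\ell=(1+\varepsilon)\pi/(2\gamma)$. The lower bound in (20) becomes

$$m\ge(1-\kappa)^2\gamma\,Tm+(1-\kappa)\gamma(\sqrt\eta-\mathcal E).$$

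The last term is positive, while $(1-\kappa)^2\gamma\|T\|=(1-\kappa)^2(1+\varepsilon)\ge1$. Integrating against the positive eigenfunction gives a contradiction.

Thus $\Phi(t_1)>\kappa$, and so $q(t)\ge\kappa/4$ for all $t\ge t_1$. A further use of (20) gives

$$\Phi(s)\ge\frac{\kappa\gamma}{4}\sqrt{s/t_1},\qquad s\ge t_1.$$

Finally, write $\eta/(\eta+Y)=\eta\int_0^\infty e^{-s\eta-sY}ds$, and bound $e^{-sY}$ by $e^{-Y/\eta}$ for $s>1/\eta$. This gives

$$\mathbb E_{\mathcal J}\frac{\eta}{\eta+Y}\le\eta\int_0^{1/\eta}e^{-\Phi(s)}ds+e^{-\Phi(1/\eta)}+\mathcal E\le\eta t_1\Big(1+\frac{64}{\kappa^2\gamma^2}\Big)+\mathcal E.$$

With (19) this proves (5).

These results are asymptotic, and the constant $a$ is small and has not been optimized. They do not conflict with the small-cluster data of [4]. They concern eigenstates and dynamics, and we have not determined the level spacing distribution. The bound (4) extends only to times $n^a/\Gamma$, so localization at infinite time for $J/\Gamma\gg n\ln n$ is not proved here. We also do not treat the paramagnetic border, which was reconsidered for transverse interactions in [17].

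In conclusion, the mixing of eigenstates in a spin glass shard does not stop at $J=C_s\Gamma n$ for any constant $C_s$. For uniform fields and $1\ll\Gamma\tau\le n^a$, the border between frozen and decaying configurations is sharp and lies at

$$J\simeq\frac{n\Gamma\ln(\Gamma\tau)}{\pi\sqrt{2\pi/3}}\approx0.22\,n\Gamma\ln(\Gamma\tau).$$

---

[1] O. Bohigas, M.-J. Giannoni and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).

[2] S. Åberg, Phys. Rev. Lett. **64**, 3119 (1990).

[3] P. Jacquod and D. L. Shepelyansky, Phys. Rev. Lett. **79**, 1837 (1997).

[4] B. Georgeot and D. L. Shepelyansky, Phys. Rev. Lett. **81**, 5129 (1998).

[5] R. Abou-Chacra, P. W. Anderson and D. J. Thouless, J. Phys. C **6**, 1734 (1973).

[6] B. L. Altshuler, Y. Gefen, A. Kamenev and L. S. Levitov, Phys. Rev. Lett. **78**, 2803 (1997).

[7] M. Aizenman and S. Warzel, J. Eur. Math. Soc. **15**, 1167 (2013).

[8] V. Bapst, arXiv:1303.4908.

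[9] A. Aggarwal and P. Lopatto, arXiv:2503.08949.

[10] A. D. Mirlin and Y. V. Fyodorov, Phys. Rev. B **56**, 13393 (1997).

[11] J.-N. Herre, J. F. Karcher, K. S. Tikhonov and A. D. Mirlin, arXiv:2302.06581.

[12] A. L. Burin, arXiv:1610.00811.

[13] I. V. Gornyi, A. D. Mirlin, D. G. Polyakov and A. L. Burin, arXiv:1611.02681.

[14] T. Scoquart, I. V. Gornyi and A. D. Mirlin, arXiv:2402.10123.

[15] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[16] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981); J. M. Steele, Ann. Statist. **14**, 753 (1986). For a function $\Xi$ of independent variables, $\operatorname{Var}\Xi\le\sum_m\mathbb E(\Xi-\Xi_m)^2$ whenever each $\Xi_m$ does not depend on the $m$th variable.

[17] A. O. Maksymov and A. L. Burin, arXiv:1905.02286.
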